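\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nij}{\mathcal{N}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title{Classification and B\"acklund equivalence of second-order 3D equations
with Lax pairs linear in the spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to contact transformations, all non-degenerate scalar second-order 3D equations with a Lax pair
of vector fields linear in the spectral parameter. Over $\mathbb{C}$ there are twenty types near generic points,
and any two of the equations are related by one explicit B\"acklund transformation.
\end{abstract}

This note determines all second-order equations that have a Lax pair of the same kind as
\begin{gather}
u_{yy} = u_{tx} + u_y\,u_{xx} - u_x\,u_{xy}, \label{e1}\\
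u_{ty} = u_x\,u_{xy} - u_y\,u_{xx}, \label{e2}\\
u_{yy} = u_y\,u_{tx} - u_x\,u_{ty}, \label{e3}\\
u_{ty} = u_t\,u_{xy} - u_y\,u_{tx}, \label{e4}\\
A\,u_t\,u_{xy}+B\,u_x\,u_{ty}+C\,u_y\,u_{tx}=0,\qquad A+B+C=0, \label{e5}
\end{gather}
and joins any two of them by a B\"acklund transformation in the sense of \cite{KV}.

Equations (\ref{e1})--(\ref{e5}) are the canonical forms, found in \cite{FM}, of non-linearizable integrable
linearly degenerate equations $f^{ij}(u_1,u_2,u_3)\,u_{ij}=0$. Morozov and Pavlov \cite{MP} connected them by a
chain of B\"acklund and point transformations. Their solutions describe Veronese webs, \cite{Z,DK}. Developing
constructions of Zakharevich and Turiel, \cite{Z,T2}, Kruglikov and Panasyuk \cite{KP} derived further equations
for these webs from Nijenhuis operators on the three-dimensional space of independent variables, and related them
by B\"acklund transformations. A twistor approach to such deformations is given in \cite{Kr1,Kr2}, and
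four-dimensional Nijenhuis operators are applied to 4D equations in \cite{PS}. General Lax-integrable second-order
equations are characterized geometrically in \cite{CK}, and several special classes are classified in \cite{BFKN}.

We place the Nijenhuis operator on the four-dimensional space of independent \emph{and} dependent variables. The
main point is that this extension of the construction of \cite{KP} exhausts the class. Neither quasilinearity, nor
translation invariance, nor any bound on the differential order of the Lax pair is assumed.

All considerations are local, and all objects are analytic over $\KK=\mathbb{R}$ or $\mathbb{C}$. Consider an
equation
\begin{equation}
F(x^i,u,u_i,u_{ij})=0,\qquad i,j=1,2,3, \label{F}
\end{equation}
whose symbol $g(\xi)=\sum_{i\le j}F_{u_{ij}}\xi_i\xi_j$ is a non-degenerate quadratic form. Let $\E$ be its
infinite prolongation, $\E_k$ the projection of $\E$ to $J^k$, and $d_h$ the horizontal differential. Consider
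systems
\begin{equation}
(A_1+\lambda B_1)\,v=0,\qquad (A_2+\lambda B_2)\,v=0, \label{pencil}
\end{equation}
where $A_1,A_2,B_1,B_2$ are combinations of the total derivatives whose coefficients are functions on $\E$ of any
finite order. We require that for generic $\lambda$ the two fields span an involutive distribution of rank two, and
that this distribution does depend on $\lambda$.

Such a system is \emph{fake} near a point if, for all but finitely many $\lambda$, it has near that point a
solution $v$ which is itself a function on $\E$, with $d_hv\neq0$. Every equation has fake systems, for instance
$v_y=\lambda v_x$, $v_t=\lambda v_y$. In this note a \emph{Lax pair} is a system (\ref{pencil}) that is nowhere
fake. For example, (\ref{e1}) has the Lax pair $v_y=(\lambda-u_x)\,v_x$, $v_t=\lambda v_y-u_yv_x$. Pairs
containing $\partial_\lambda$ are not considered.

Inserting the fields (\ref{pencil}) into $dx^1\wedge dx^2\wedge dx^3$ gives a form
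\begin{equation}
\omega_\lambda=w_i(\lambda)\,dx^i=\alpha^0+\lambda\,\alpha^1+\lambda^2\alpha^2,
\qquad \omega_\lambda\wedge d_h\omega_\lambda=0\ \text{ on }\E, \label{omega}
\end{equation}
which matters only up to a factor. If $\alpha^0,\alpha^1,\alpha^2$ is a coframe with the dual frame
$X_0,X_1,X_2$, the pair is equivalent to
\begin{equation}
X_1v=\lambda\,X_0v,\qquad X_2v=\lambda\,X_1v. \label{lax}
\end{equation}

Let $L$ be a field of endomorphisms on a four-dimensional manifold $N$. It is a \emph{Nijenhuis operator} if the
tensor given in coordinates by
\[
\Nij_L(X,Y)=(\partial_{LX}L)Y-(\partial_{LY}L)X-L(\partial_XL)Y+L(\partial_YL)X
\]
vanishes, and it is \emph{regular} if it has a cyclic vector at each point. We consider only those hypersurfaces
$M\subset N$ whose conormal $\theta$ is cyclic for $L^*$. Equivalently,
$TM=\langle\zeta,L\zeta,L^2\zeta\rangle$ with $\zeta$ cyclic for $L$: both conditions say that the matrix
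$\theta(L^{m+n}\zeta)$, $0\le m,n\le3$, is invertible, where $\zeta\ne0$ is annihilated by
$\theta,L^*\theta,L^{*2}\theta$. The cyclic directions $[\theta]$ and $[\zeta]$ determine each other, so when one
runs over an open set, so does the other. For the graph of a function $u$ we take $\theta=u_i\,dx^i-du$. Define
the equation $E_L$ by
\begin{equation}
\beta\wedge d\beta=0,\qquad \beta=(L^*\theta)|_M. \label{EL}
\end{equation}
For a complex structure in place of $L$ this would be the condition of Levi flatness.

To write $E_L$ explicitly we use the following normal form, \cite{T1}, \cite[Sections 3, 4]{BKM}. Near a generic
point a regular Nijenhuis operator (with real spectrum if $\KK=\mathbb{R}$) is a direct sum of blocks with distinct
eigenvalues. Each block has its own coordinates $(z^1,\dots,z^n)$, in which
\[
L^*dz^1=a\,dz^1,\qquad L^*dz^k=a\,dz^k+dz^{k-1}-(k-2)\,a'z^k\,dz^1,\quad 2\le k\le n,
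\]
and the eigenvalue $a=a(z^1)$ is either a constant or $z^1$. The five partitions of $4$ give the following forms
$\beta$, up to sign:
\[
\begin{array}{lll}
\text{blocks}&\text{eigenvalues}&\beta\\[2pt]
(t,y,x,u)& a(t)& dx-u_x\,dy-(u_y+2a'u-a'xu_x)\,dt\\
(t,x,u),(y)& a(t),b(y)& dx+(a-b)u_y\,dy-(u_x+a'u)\,dt\\
(x,y),(t,u)& a(x),b(t)& dt-((a-b)u_x+u_y)\,dx-(a-b)u_y\,dy\\
(x,u),(t),(y)& a(x),b(t),c(y)& dx+(a-b)u_t\,dt+(a-c)u_y\,dy\\
(t),(x),(y),(u)& a(t),b(x),c(y),e(u)& (e-a)u_t\,dt+(e-b)u_x\,dx+(e-c)u_y\,dy.
\end{array}
\]
The corresponding equations $E_L$ are
\begin{gather}
u_{yy}=u_{tx}+(u_y+2a'u)\,u_{xx}-(u_x-a'x)\,u_{xy}-a'(u_x^2+2u_y), \label{n1}\\
(b-a)\bigl(u_{ty}+(u_x+a'u)\,u_{xy}-u_yu_{xx}-a'u_xu_y\bigr)=u_{xy}+2a'u_y, \label{n2}\\
u_{yy}=(a-b)^2(u_xu_{ty}-u_yu_{tx})+a'u_y-b'u_y^2, \label{n3}\\
(b-c)(u_{ty}+a'u_tu_y)=(a-b)(a-c)(u_tu_{xy}-u_yu_{tx}), \label{n4}\\
(e-a)(b-c)\,u_tu_{xy}+(e-b)(c-a)\,u_xu_{ty}+(e-c)(a-b)\,u_yu_{tx}=0. \label{n5}
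\end{gather}
For constant eigenvalues, linear changes of variables turn them into (\ref{e1})--(\ref{e5}), respectively.

\medskip\noindent
{\sc Theorem}. {\it Let $L$ and $K$ be regular Nijenhuis operators on four-dimensional manifolds $N$ and
$\tilde N$.
\begin{itemize}
\item[(i)] $E_L$ is a quasilinear equation with a non-degenerate symbol. It is the compatibility condition of
system (\ref{lax}) with $X_m=L^m\zeta$, and this system is a Lax pair.
\item[(ii)] Every equation (\ref{F}) with a Lax pair is, near each point of an open dense set, contact equivalent
to $E_L$ for some regular Nijenhuis operator $L$.
\item[(iii)] The contact transformations of $E_L$ into $E_K$ are exactly the point transformations that take $L$
to $(aK+b)(cK+d)^{-1}$ for some constants with $ad\neq bc$.
\item[(iv)] A B\"acklund transformation between $E_L$ and $E_K$ is obtained by substituting $K$ for the spectral
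parameter in the Lax pair of $E_L$:
\begin{equation}
X_1v=K(v)\,X_0v,\qquad X_2v=K(v)\,X_1v. \label{BT}
\end{equation}
Here $M$ is a solution of $E_L$, the unknown is a map $v\colon M\to\tilde N$ with $X_0v$ cyclic for $K$, and the
resulting solution of $E_K$ is $v(M)$.
\end{itemize}}

\noindent
Proof. We begin with two observations. First, for any frame $X_0,X_1,X_2$ on a three-dimensional manifold, the
compatibility condition of (\ref{lax}) is the vanishing of
\[
P(\lambda)=\omega_\lambda\bigl([X_1-\lambda X_0,X_2-\lambda X_1]\bigr)
=\omega_\lambda\bigl([X_1,X_2]-\lambda[X_0,X_2]+\lambda^2[X_0,X_1]\bigr),
\]
a polynomial of degree at most four. Let $v$ satisfy (\ref{BT}) for an arbitrary field of endomorphisms $K$, and
put $v_m=X_mv$. Then $X_mv_{n+1}-KX_mv_n=(\partial_{v_m}K)v_n$ for $n=0,1$, whence
\begin{align}
&[X_1,X_2]v-K[X_0,X_2]v+K^2[X_0,X_1]v\nonumber\\
&\quad=(X_1v_2-KX_1v_1)-(X_2v_1-KX_2v_0)-K(X_0v_2-KX_0v_1)+K(X_1v_1-KX_1v_0)\nonumber\\
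&\quad=\Nij_K(v_0,v_1). \label{id0}
\end{align}
Since $dv=\sum\alpha^mK^mv_0$, this says that
\begin{equation}
P(K)\,v_0=\Nij_K(v_0,Kv_0). \label{id}
\end{equation}

Second, suppose that $\omega_\mu$ is defined on $\E_k$, $k\geq1$, and parametrizes the conic $g=0$. Define vector
fields $Z^k_\mu$ along the fibres of $\E_k\to\E_{k-1}$ by
$Z^k_\mu(u_{i_1\dots i_k})=w_{i_1}(\mu)\cdots w_{i_k}(\mu)$. They span the tangent spaces of the fibres, because
these spaces are dual to the degree $k$ part of $\mathcal R=\KK[\xi]/(g)$ and $Z^k_\mu$ is evaluation at
$\omega_\mu$. We let these fields act on forms coefficientwise. For a function $f$ on $\E_k$ we have
\begin{equation}
Z^{k+1}_\mu(d_hf)=(Z^k_\mu f)\,\omega_\mu. \label{top}
\end{equation}

\medskip
(i) The form $\beta$ depends only on the 1-jet of $M$ and is a non-zero multiple of $\alpha^2$. The symbol of
(\ref{EL}) is $\beta\wedge\xi\wedge L^*\xi$, which is a non-zero multiple of $\xi(X_0)\xi(X_2)-\xi(X_1)^2$.

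The inclusion $M\subset N$ satisfies (\ref{BT}) with $K=L$, so (\ref{id}) gives $P(L)\zeta=0$. As $\zeta$ is
cyclic,
\[
P(\lambda)=\alpha^2([X_0,X_1])\,\det(\lambda-L).
\]
Hence $P=0$ is equivalent to (\ref{EL}).

Suppose a function $v$ on $\E_k$, $k\ge1$, solves (\ref{lax}). By (\ref{top}), $(\mu-\lambda)Z^k_\mu v=0$, so $v$
is defined on $\E_{k-1}$. By induction $v$ is a function on $N$. Then $dv((L-\lambda)\zeta)=0$ for an open set of
$\zeta$, so $dv=0$ wherever $\lambda$ is not an eigenvalue of $L$. Thus the system is nowhere fake.

\medskip
(ii) We proceed in five steps.

\smallskip
{\it Step 1: the forms $\omega_\lambda$ are characteristic.} This is a version of \cite[Theorem 1]{CK}; we give
a proof for our definition. Suppose that the polynomial $g(\omega_\lambda)$ is non-zero at some point, and fix any
$\lambda$ that is not a root of it. It suffices to find near this point a function $v$ on $\E$ with $d_hv$ a
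non-zero multiple of $\omega=\omega_\lambda$, for then the pair is fake.

A contact form on $\E$ is a combination of the forms $\vartheta_\sigma=du_\sigma-u_{\sigma i}\,dx^i$. If it has
order at most $k$, its symbol in $\mathcal R$ is obtained by keeping the terms with $|\sigma|=k$ and replacing
$\vartheta_\sigma$ by $\xi^\sigma$. The symbol vanishes exactly when the order is less than $k$. The Lie
derivative $\mathcal L_Y$ along a total vector field $Y$ multiplies symbols by $\xi(Y)$.

Choose commuting total fields $Y_1,Y_2$ spanning $\ker\omega$, and let $\varpi$ be $\omega$ plus a contact form.
By (\ref{omega}), $\mathcal L_{Y_i}\varpi=f_i\varpi+\rho_i$, where the forms $\rho_i$ are contact and the
functions $f_i$ do not depend on the choice of $\varpi$. Put $\nabla_i=\mathcal L_{Y_i}-f_i$. The commutator
$[\nabla_1,\nabla_2]$ is multiplication by a function. It takes $\varpi$ to the contact form
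$\nabla_1\rho_2-\nabla_2\rho_1$, so it vanishes. If $\rho_1,\rho_2$ have order at most $k$, their symbols
therefore satisfy $\xi(Y_1)\,\sigma_2=\xi(Y_2)\,\sigma_1$.

Since $g(\omega)\ne0$, the ring $\mathcal R$ is a free module of rank two over $\KK[\xi(Y_1),\xi(Y_2)]$. Hence
$\sigma_i=\xi(Y_i)\,\sigma_0$, with $\sigma_0=0$ if $k=0$. Subtracting from $\varpi$ a contact form with symbol
$\sigma_0$ lowers $k$. After finitely many such steps $\rho_1=\rho_2=0$.

Now $i_{Y_i}d\varpi=f_i\varpi$, so $d\varpi\equiv\Xi$ modulo $\varpi$, where $\Xi$ is a sum of products of two
contact forms. Differentiating $\mathcal L_{Y_1}\varpi=f_1\varpi$ gives $\mathcal L_{Y_1}\Xi=f_1\Xi$. If
$\Xi\ne0$, its terms of highest total order define a non-zero element of $\mathcal R\otimes\mathcal R$. This ring
has no zero divisors, and $\mathcal L_{Y_1}$ multiplies the element by $\xi(Y_1)\otimes1+1\otimes\xi(Y_1)$. So
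$\mathcal L_{Y_1}$ raises the total order of $\Xi$, a contradiction. Hence $\varpi\wedge d\varpi=0$ on some
$\E_k$, and the Frobenius theorem supplies $v$.

We have proved that $g(\omega_\lambda)=0$ identically. The curve $[\omega_\lambda]$ is non-constant and lies on a
smooth conic, so it does not lie on a line. Thus $\alpha^0,\alpha^1,\alpha^2$ are independent on an open dense
set, to which we restrict. There the polarization of $g$ satisfies
$g(\omega_\lambda,\omega_\mu)=\kappa\,(\lambda-\mu)^2$ with $\kappa\neq0$.

\smallskip
{\it Step 2: reduction to order two.} Normalize $\omega_\lambda$ so that one of its nine coefficients equals $1$,
and let it be defined on $\E_k$, $k\ge1$. Applying $Z^{k+1}_\mu$ to (\ref{omega}) and using (\ref{top}) gives
$\omega_\lambda\wedge\omega_\mu\wedge Z^k_\mu\omega_\lambda=0$. So for $\mu\ne\lambda$
\begin{equation}
Z^k_\mu\omega_\lambda\equiv\Gamma_{\lambda\mu}\,\omega_\mu \pmod{\omega_\lambda}. \label{Gamma}
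\end{equation}
Put $G(\lambda,\mu)=(\mu-\lambda)\,\Gamma_{\lambda\mu}$. The values of $Z^k_\mu\omega_\lambda$ on
$X_1-\lambda X_0$ and $X_2-\lambda X_1$ are $G$ and $\mu G$. Hence $G$ is a polynomial, and
\begin{equation}
\deg_\lambda G\le3,\qquad \deg_\mu G\le 2k-1. \label{deg}
\end{equation}
Formulas (\ref{Gamma}) and (\ref{deg}) do not use the normalization. Differentiating $g(\omega_\lambda)=0$ gives
\[
(Z^k_\mu g)(\omega_\lambda)+2\kappa\,(\lambda-\mu)^2\,\Gamma_{\lambda\mu}=0.
\]

If $k\geq3$, the first term vanishes, so $\Gamma=0$. Then every $\omega_\lambda$ is an eigenvector of the linear
map $\alpha^m\mapsto Z^k_\mu\alpha^m$. This map is therefore scalar, and by the normalization it is zero. So $k$
can be lowered, and we may take $k=2$.

For $k=2$ the first term is the Hessian of $F$ with respect to the variables $u_{ij}$, evaluated on $Z^2_\lambda$
and $Z^2_\mu$. Hence $\Gamma$ is symmetric in $\lambda,\mu$. Then $G$ is skew and so divisible by $\mu-\lambda$.
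Thus $\Gamma$ is a symmetric polynomial of degree at most two in each variable, that is,
\[
\Gamma_{\lambda\mu}=S^{ij}w_i(\lambda)\,w_j(\mu),\qquad S^{ij}=S^{ji}.
\]

\smallskip
{\it Step 3: a contact transformation reduces the order to one.} Fix $\lambda$, write $w_i=w_i(\lambda)$ and
$s^j=S^{ij}w_i$, and let $\delta$ be the differential along the fibres of $\E_2\to J^1$. Formula (\ref{Gamma})
says that $\delta w_i=h\,w_i+s^j\delta u_{ij}$ for some 1-form $h$. Applying $\delta$ again, we get
\[
w_i\,\delta h+\pi^j\wedge\delta u_{ij}=0,\qquad \pi^j=\delta s^j-h\,s^j .
\]
On the pair $Z^2_\mu,Z^2_\nu$ this reads
\[
\delta h(Z^2_\mu,Z^2_\nu)\,\omega_\lambda+\pi^j(Z^2_\mu)\,w_j(\nu)\,\omega_\nu
-\pi^j(Z^2_\nu)\,w_j(\mu)\,\omega_\mu=0 .
\]
For distinct $\lambda,\mu,\nu$ the three forms are independent, so $\pi^j=0$. It follows that
\[
\Omega_\lambda=w_i(\lambda)\,(dx^i+S^{ij}\vartheta_j)=(w_i-s^ju_{ij})\,dx^i+s^jdu_j
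\]
satisfies $\delta\Omega_\lambda=h\,\Omega_\lambda$ coefficientwise. By the eigenvector argument of Step 2, $h$ does
not depend on $\lambda$. After division by one of its coefficients,
$\Omega_\lambda=\Omega^0+\lambda\Omega^1+\lambda^2\Omega^2$ is therefore a form on $J^1$. On each solution it
restricts to a multiple of $\omega_\lambda$.

We claim that the Pfaffian system $I=\langle\theta,\Omega^0,\Omega^1,\Omega^2\rangle$ is completely integrable.
Since $S$ is symmetric,
$d\theta=\vartheta_i\wedge dx^i\equiv-S^{ij}\vartheta_i\wedge\vartheta_j=0$ modulo $I$. So there is a coframe
$\theta,\Omega^m,\eta_m$ on $J^1$ with $d\theta\equiv\Omega^m\wedge\eta_m$ modulo $\theta$.

The points of $\E_2$ over a given point of $J^1$ are Legendrian planes $\theta=0$, $\eta_m=U_{mn}\Omega^n$, with
symmetric matrices $U$. A covector is characteristic when its square is tangent to this hypersurface of matrices.
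By Step 1 the tangent space of the hypersurface is, at every point, the span $H$ of the matrices $(\mu^{m+n})$.
So the hypersurface is an open part of an affine hyperplane $U_0+H$.

Write $d\Omega_\lambda\equiv\frac12T^{mn}\eta_m\wedge\eta_n$ modulo $I$, with $T$ skew. The restriction of
$\Omega_\lambda\wedge d\Omega_\lambda$ to the plane $U$ is a polynomial of degree at most two in $U$. It vanishes
on $U_0+H$, so its quadratic part vanishes on $H$. At $U_{mn}=\mu^{m+n}+\nu^{m+n}$ this part equals
$T^{mn}\mu^m\nu^n\,\Omega_\lambda\wedge\Omega_\mu\wedge\Omega_\nu$. Hence $T=0$, and the claim is proved.

Label four independent first integrals of $I$ as $\tilde x^i,\tilde u$ so that $\theta$ is proportional to
$\tilde u_i\,d\tilde x^i-d\tilde u$ for some functions $\tilde u_i$. This defines a contact transformation. The
$\tilde x^i$ are independent on solutions, because the forms $\Omega^m$ are. Dropping the tildes, we may assume from
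now on that $\omega_\lambda$ is defined on $J^1$.

\smallskip
{\it Step 4: construction of $L$.} Let $N=J^0$ and $Z_\mu=Z^1_\mu$. On the fibre of $J^1$ over $z\in N$ we regard
$\theta$ and $\omega_\lambda$ as functions with values in $T^*_zN$, so that $Z_\lambda\theta=\omega_\lambda$. By
(\ref{Gamma}), $[Z_\lambda,Z_\mu]\in\langle Z_\lambda,Z_\mu\rangle$.

Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the coframe on the fibre dual to the coefficients of $Z_\lambda$. All
the forms $\lambda\mu\,\epsilon_0-(\lambda+\mu)\,\epsilon_1+\epsilon_2$ are integrable, so
$\epsilon_m\wedge d\epsilon_n+\epsilon_n\wedge d\epsilon_m=0$. In dimension three this means that
$d\epsilon_m=\gamma\wedge\epsilon_m$ for a single form $\gamma$. Then $d\gamma\wedge\epsilon_m=0$ for all $m$, so
$\gamma$ is closed. We can therefore rescale $\omega_\lambda$ so that the fields $Z_\lambda$ commute. By
(\ref{Gamma}) and (\ref{deg}) with $k=1$,
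\begin{equation}
Z_\mu\omega_\lambda=Z_\lambda\omega_\mu=\Gamma_{\mu\lambda}\,\omega_\lambda+\Gamma_{\lambda\mu}\,\omega_\mu,
\qquad \Gamma_{\lambda\mu}=\frac{q_\lambda}{\lambda-\mu}+\phi_\lambda, \label{qphi}
\end{equation}
where $q_\lambda$ and $\phi_\lambda$ are polynomials in $\lambda$ with $\deg\phi\le3$ and
$\deg(q+\lambda\phi)\le3$.

Comparing the coefficients of $\omega_\mu$ in $Z_\nu Z_\mu\omega_\lambda=Z_\mu Z_\nu\omega_\lambda$ gives the
classical Darboux equations of a conjugate net:
\[
Z_\nu\Gamma_{\lambda\mu}
=\Gamma_{\nu\lambda}\Gamma_{\lambda\mu}+\Gamma_{\lambda\nu}\Gamma_{\nu\mu}-\Gamma_{\lambda\mu}\Gamma_{\nu\mu}.
\]
After substitution of (\ref{qphi}) they become
\[
\frac{Z_\nu q_\lambda}{\lambda-\mu}+Z_\nu\phi_\lambda
=\phi_\lambda\phi_\nu+\frac{q_\nu\phi_\lambda-q_\lambda\phi_\nu}{\nu-\lambda}.
\]
The right-hand side does not contain $\mu$. Hence the coefficients of $q$ are functions on $N$, and
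$Z_\nu\phi_\lambda$ equals the right-hand side. For $\Theta_\lambda=\omega_\lambda-\phi_\lambda\theta$ this yields
\begin{equation}
Z_\mu\Theta_\lambda=\phi_\mu\Theta_\lambda+\frac{q_\mu\Theta_\lambda-q_\lambda\Theta_\mu}{\mu-\lambda}.
\label{Theta}
\end{equation}

Suppose $q=0$ on an open set. By (\ref{Theta}) each $\Theta_\lambda$ is then proportional to a form $\Theta'$ on
$N$. The 3-form $\Theta'\wedge d\Theta'$ vanishes on the tangent spaces of solutions. These fill an open set of
hyperplanes, so $\Theta'\wedge d\Theta'=0$. A first integral of $\Theta'$ solves (\ref{pencil}), and the pair is
fake. Thus $q$ is a non-zero polynomial on an open dense set, to which we restrict.

Polarizing at $\xi=\omega_\mu,\omega_\nu$ and using (\ref{qphi}), we find
\[
\omega_\lambda\wedge\xi\wedge\xi_i\,\partial_{u_i}\omega_\lambda
=q_\lambda\,\bigl(\xi(X_0)\xi(X_2)-\xi(X_1)^2\bigr)\,\alpha^0\wedge\alpha^1\wedge\alpha^2 .
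\]
So $q$ transforms as a binary quartic under constant M\"obius changes of $\lambda$. After such a change, and a
rescaling of $\omega_\lambda$ by a function on $N$, the polynomial $q$ is monic of degree four. Then
$\Theta_\lambda=\lambda^3\theta+\dots$, and its four coefficients form a basis of $T^*_zN$. The polynomial
$\lambda\Theta_\lambda-q_\lambda\theta$ has degree at most three, so there is a unique endomorphism $L$ of $T_zN$
with
\begin{equation}
(\lambda-L^*)\,\Theta_\lambda=q_\lambda\,\theta. \label{defL}
\end{equation}
Comparison of coefficients shows that $\theta$ is cyclic for $L^*$. By (\ref{Theta}) and (\ref{defL}),
\[
(\lambda-L^*)\,Z_\mu\Theta_\lambda=q_\lambda(\phi_\mu\theta+\Theta_\mu)=q_\lambda\,Z_\mu\theta .
\]
Applying $Z_\mu$ to (\ref{defL}) therefore gives $(Z_\mu L^*)\,\Theta_\lambda=0$. So $L$ does not depend on the
variables $u_i$: it is a regular field of endomorphisms on $N$.

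\smallskip
{\it Step 5: $L$ is a Nijenhuis operator.} Regard the $X_m$ as vectors in $\ker\theta\subset TN$. Then
$\Theta_\lambda(X_m)=\lambda^m$, and (\ref{defL}) gives $\Theta_\lambda(LX_m)=\lambda^{m+1}$. Hence $X_1=LX_0$ and
$X_2=LX_1$.

On solutions $P=0$, so (\ref{id}) gives $\Nij_L(\zeta,L\zeta)=0$ for an open set of vectors $\zeta$, and thus for
all $\zeta$. Polarization gives $\Nij_L(LX,Y)=\Nij_L(X,LY)$. So
$\Nij_L(L^m\zeta,L^n\zeta)=\Nij_L(\zeta,L^{m+n}\zeta)$ is both symmetric and skew in $m,n$. Taking $\zeta$ cyclic
we get $\Nij_L=0$.

By (i), the hypersurface (\ref{F}) in $J^2$ is contained in the hypersurface $E_L$, so locally they coincide.

\medskip
(iii) Let $\Phi$ be a contact transformation of $E_L$ into $E_K$, and let $\tilde\omega_\tau$ be the form
(\ref{omega}) of $E_K$. For each $\tau$ the horizontal part of $\Phi^*\tilde\omega_\tau$ is characteristic and
integrable. For all but finitely many $\tau$ it is proportional to $\omega_r$, where $r$ is a function on $\E$
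whose values near the given point are not eigenvalues of $L$. Integrability of $\omega_r$ means that
$\omega_r\wedge d_hr\wedge(\partial_\lambda\omega_\lambda)|_{\lambda=r}=0$, that is,
\[
(X_2-2r\,X_1+r^2X_0)\,r=0 .
\]
If $r$ is defined on $\E_k$, $k\geq1$, then (\ref{top}) gives $(\mu-r)^2Z^k_\mu r=0$. By induction $r$ is a
function on $N$. Then $dr((L-r)^2\zeta)=0$ for an open set of $\zeta$, so $r$ is constant. The two
parametrizations of the conic thus differ by a constant M\"obius map $r=(a\tau+b)/(c\tau+d)$.

Write $\Phi^*\tilde\omega_\tau\equiv p_i\,dx^i+s^jdu_j$ modulo $\theta$, with coefficients on $J^1$. Applying
$Z^2_\mu$ to $(p_i+s^ju_{ij})\,dx^i\wedge\omega_r=0$ gives $s^jw_j(\mu)=0$, so $s^j=0$. Hence $\Phi$ preserves the
span of $dx^i,du$ and is a point transformation.

Identify $N$ with $\tilde N$ by means of $\Phi$. Up to a factor independent of $\tau$ we have
$\tilde\omega_\tau=(c\tau+d)^2\omega_r$. In terms of the frame $K^m\tilde\zeta$ of $E_K$, suitably scaled, this
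reads
\begin{equation}
X_m=(aK+b)^m(cK+d)^{2-m}\tilde\zeta,\qquad m=0,1,2. \label{frames}
\end{equation}
The direction of $X_0$ runs over an open set. So $cK+d$ is invertible, and $LX_0=X_1$ gives
$L=(aK+b)(cK+d)^{-1}$.

Conversely, this relation between $L$ and $K$ implies (\ref{frames}). The two systems (\ref{lax}) then differ only
by a change of the parameter, and $E_L=E_K$ by (i).

\medskip
(iv) We first show that (\ref{BT}) is a covering over $E_L$. Choose independent variables $x,y,t$ so that $X_0$ is
the total derivative $D_x$ at the given point. At that point $w_x(\lambda)=1$, so nearby the matrix $w_x(K)$ is
invertible, and (\ref{BT}) is equivalent to
\begin{equation}
v_y=w_y(K)\,w_x(K)^{-1}v_x,\qquad v_t=w_t(K)\,w_x(K)^{-1}v_x. \label{evol}
\end{equation}
Use (\ref{evol}) to extend the total derivatives to the variables $v,v_x,v_{xx},\dots$. The extended $D_x$ commutes
with the extended $D_y$ and $D_t$, so the only obstruction is $Q=[D_y,D_t]\,v$.

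The derivation of (\ref{id0}) used only (\ref{BT}) and the Leibniz rule, so it holds for the extended fields.
Their commutators act on $v$ as
\[
\textstyle\sum_l\alpha^l([X_m,X_n])\,K^lv_0+(dy\wedge dt)(X_m,X_n)\,Q .
\]
Therefore
\[
P(K)\,v_0+\Delta(K)\,Q=\Nij_K(v_0,v_1),\qquad
\Delta(\lambda)=(dy\wedge dt)(X_1-\lambda X_0,X_2-\lambda X_1).
\]
At the given point $\Delta(\lambda)$ is a non-zero constant, so $\Delta(K)$ is invertible nearby. Since $P=0$ and
$\Nij_K=0$, we get $Q=0$. In particular, by the Cauchy--Kovalevskaya theorem, (\ref{evol}) can be solved on every
solution $M$ with arbitrary analytic data $v(x,y_0,t_0)$.

If $v_0$ is cyclic, then $v$ is an immersion, and it takes the frame $X_m$ to the frame $K^mv_0$ of the
hypersurface $v(M)$. Hence $P=0$ for the latter frame, and $v(M)$ solves $E_K$ by (i).

Finally, (\ref{BT}) says precisely that $v$ is a diffeomorphism of $M$ onto a hypersurface in $\tilde N$ that
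matches the two frames up to a common factor. This condition is symmetric, so $v^{-1}$ satisfies (\ref{BT}) with
$L$ and $K$ interchanged. Inversion of jets thus identifies the covering (\ref{BT}) over $E_L$ with the analogous
covering over $E_K$. These two coverings form a B\"acklund transformation. \hfill$\Box$

\medskip\noindent
{\sc Corollary}. {\it Near generic points, any two equations (\ref{F}) with Lax pairs are related by contact
transformations and a single B\"acklund transformation (\ref{BT}). Over $\mathbb{C}$, each of them is contact
equivalent near a generic point to one of (\ref{n1})--(\ref{n5}), with every eigenvalue either constant or equal to
its argument. This gives exactly twenty pairwise inequivalent types. The only essential parameter in these
equations is the cross-ratio of four constant eigenvalues in (\ref{n5}).}

\medskip\noindent
Proof. The first two assertions follow from (ii), (iv) and the normal form of $L$. By (iii), the sizes of the
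blocks and the constancy of their eigenvalues are contact invariants. Up to permutations of blocks of equal size,
equations (\ref{n1})--(\ref{n5}) give $2+4+3+6+5=20$ possibilities. Again by (iii), the constant eigenvalues matter
only up to a M\"obius map. Three or fewer can be given prescribed values, and four have their cross-ratio, up to
permutations, as the only invariant. \hfill$\Box$

\medskip
The ten types with a constant simple eigenvalue are the equations $A_0,\dots,A_3$, $B_0,\dots,B_3$, $C_0$, $C_1$ of
\cite{KP}, whose equations $D_i$ are real forms of the $A_j$. Two more types are (\ref{e1}) and (\ref{e3}). The
remaining eight are absent from the lists of \cite{FM,KP,MP}. Individual equations among them may have been met
before (compare the deformations in \cite{Kr1,Kr2,Mo}); the Corollary shows that there are no others. Two of the
eight are
\begin{gather}
u_{yy}=u_{tx}+(u_y+2u)\,u_{xx}-(u_x-x)\,u_{xy}-u_x^2-2u_y,\nonumber\\
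(u-t)(x-y)\,u_tu_{xy}+(u-x)(y-t)\,u_xu_{ty}+(u-y)(t-x)\,u_yu_{tx}=0. \label{last}
\end{gather}
To pass from (\ref{e1}) to (\ref{last}), for example, substitute $K=\mathrm{diag}(v^1,v^2,v^3,v^4)$ for $\lambda$
in the Lax pair of (\ref{e1}). This amounts to taking four solutions of
\[
v_y=(v-u_x)\,v_x,\qquad v_t=v\,v_y-u_y\,v_x
\]
with pairwise distinct values and $v_x\neq0$. Any one of them, expressed as a function of the other three,
satisfies (\ref{last}).

\end{document}
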